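# KMS states by separation, and entropy by one factorization, in full $C^*$-dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinzari, Watatani and Yonetani proved that a full periodic $C^*$-dynamical system has KMS states at the logarithms of the inner and outer spectral radii of a canonical operator on traces. We derive this theorem from one application of the Hahn–Banach theorem. The proof uses no resolvent, enveloping von Neumann algebra, fixed point theorem or sequence of approximate eigenvectors.

Their bound for the topological entropy of the canonical ucp map is obtained from a single completely positive factorization, and their variational principle is deduced from it.

## Introduction

Let $\mathcal A$ be a unital $C^*$-algebra with an action $\gamma$ of the circle, and let $\mathcal A^k=\{a:\gamma_z(a)=z^ka\text{ for all }z\}$. The action is *full* if $\mathcal A^k\mathcal A^{-k}$ spans a dense subspace of $\mathcal A^0$ for every $k\in\mathbb Z$. Crossed products by $\mathbb Z$, Cuntz–Krieger algebras and Matsumoto algebras are examples. Such a system determines an invertible positive operator $s$ on the trace functionals of $\mathcal A^0$, whose positive eigenvectors give KMS states.

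The main theorem of Pinzari, Watatani and Yonetani [PWY, Theorem 2.5] says that the largest and the smallest modulus of a spectral value of $s$ are both eigenvalues, with tracial states as eigenvectors. It extends work of Matsumoto, Watatani and Yoshida [MWY] on subshifts, and belongs to the family of results going back to Krein and Rutman [KR] and Bonsall [Bo].

The proof in [PWY] has three steps. Uniform boundedness gives a trace on which the resolvent blows up along a complex sequence. Polar decomposition in the enveloping von Neumann algebra moves the blow-up to the real axis. Finally, the normalized resolvents are shown to accumulate at an eigenvector. Thomsen [Th, Theorem 6.9] adapts this method to commutative algebras. The most direct version we know is Groh's [G, Theorem 2.2], for positive maps of a $C^*$-algebra. It replaces polar decomposition by a scalar inequality and keeps the three steps. The Schauder–Tychonoff theorem also yields a positive eigenvector, as in [OT], but does not by itself identify the eigenvalue.

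Our proof needs none of these steps. If the spectral radius $r$ had no tracial state as an eigenvector, separation would give a linear inequality with a margin $\delta>0$. This inequality can be iterated at the two rates $r+\delta$ and $r-\delta$. The first iteration determines the sign of the separating element, and the second then bounds the spectral radius by $r-\delta$.

Separation is an old tool in this subject. The opening move is the one in Werner's proof of the Markov–Kakutani theorem [We], and estimating a spectral radius by iterating an order inequality is familiar from Wielandt [Wi]. What we offer is the argument with two rates, for which we know no earlier source.

The other principal result of [PWY], Theorem 7.4, bounds the Brown–Voiculescu entropy of a canonical unital completely positive (ucp) map. Its proof nests a factorization modelled on Brown's [B] inside one modelled on that of Boca and Goldstein [BG]. We keep only the first, which is a Fejér average over words, and let the lengths of the words grow with time. The second factorization and the intermediate rank estimate [PWY, Lemma 7.5] then become unnecessary.

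Section 1 constructs $s$, and Section 2 proves the main theorem. Section 3 proves the entropy bound. Section 4 deduces the variational principle by standard arguments. No result of [PWY] is used, and the examples of that paper are not revisited. References to it follow the arXiv numbering.

## 1. Traces and the KMS condition

Throughout, $(\mathcal A,\gamma)$ is unital and full, and $E:\mathcal A\to\mathcal A^0$ is the average over $\gamma$. There are finite sets $\{x_j\},\{y_i\}\subset\mathcal A^1$ with
$$\sum_jx_jx_j^*=I=\sum_iy_i^*y_i. \tag{1.1}$$
Indeed, the span of $\mathcal A^1\mathcal A^{-1}$ is a dense ideal of $\mathcal A^0$, so $I=\sum_j a_jb_j^*$ with $a_j,b_j\in\mathcal A^1$. Then $h=\sum_j(a_j+b_j)(a_j+b_j)^*\ge 2I$, and we take $x_j=h^{-1/2}(a_j+b_j)$. The $y_i$ are found symmetrically.

For a word $\mu=(j_1,\dots,j_k)$ put $|\mu|=k$ and $x_\mu=x_{j_1}\cdots x_{j_k}$, with $x_\emptyset=I$. Then $\sum_{|\mu|=k}x_\mu x_\mu^*=I$.

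Let $\mathcal T$ be the Banach space of bounded trace functionals on $\mathcal A^0$. Write $\mathcal T_+$ for its positive cone and $K$ for the weak\*-compact convex set of tracial states. For $\tau\in\mathcal T$ define
$$(s\tau)(a)=\sum_j\tau(x_j^*ax_j),\qquad (t\tau)(a)=\sum_i\tau(y_iay_i^*),\qquad a\in\mathcal A^0 .$$
These are the operators $s'$ and $t'$ of [PWY]. The next two facts appear there, and we include their proofs for completeness.

**1.1. Lemma.** *The maps $s$ and $t$ are bounded, positive, weak\*-continuous operators on $\mathcal T$. They are mutually inverse and do not depend on the choices in (1.1).*

*Proof.* The trace property and (1.1) give
$$(s\tau)(xy^*)=\tau(y^*x),\qquad (t\tau)(y^*x)=\tau(xy^*),\qquad x,y\in\mathcal A^1. \tag{1.2}$$
By (1.1), the products $xy^*$ span $\mathcal A^0$, and so do the products $y^*x$. Hence (1.2) determines $s\tau$ and $t\tau$. For $a\in\mathcal A^0$ it gives
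$$(s\tau)(axy^*)=\tau(y^*ax)=(s\tau)(xy^*a).$$
Thus $s\tau$ is a trace, and likewise so is $t\tau$. Now (1.2) shows that $st=ts=1$. The remaining properties hold because $s$ and $t$ are restrictions of adjoints of positive maps. ∎

A state $\varphi$ is KMS at inverse temperature $\beta\in\mathbb R$ for the dynamics $\gamma_{e^{it}}$ if
$$\varphi(ba)=e^{-k\beta}\varphi(ab),\qquad a\in\mathcal A^h,\ b\in\mathcal A^k,\ h,k\in\mathbb Z. \tag{1.3}$$

**1.2. Proposition.** *The restriction to $\mathcal A^0$ of a KMS state at $\beta$ is a tracial state $\tau$ with $s\tau=e^\beta\tau$. Conversely, for any such $\tau$, the state $\tau\circ E$ is KMS at $\beta$.*

*Proof.* The first assertion follows from (1.2) and the cases $k=0,1$ of (1.3).

For $\varphi=\tau\circ E$, both sides of (1.3) vanish unless $h=-k$, and by symmetry we may assume $k\ge0$. Then
$$e^{k\beta}\tau(ba)=(s^k\tau)(ba)=\sum_{|\mu|=k}\tau\big((x_\mu^*b)(ax_\mu)\big)=\tau(ab).\qquad ∎$$

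## 2. The Perron–Frobenius theorem by separation

Assume that $\mathcal A^0$ has a tracial state. Let $r_{\max}$ and $r_{\min}$ be the largest and smallest modulus of a point in the spectrum of $s$. Thus $r_{\max}$ is the spectral radius of $s$, and $1/r_{\min}$ is that of $t$.

We first recall why positive traces control operator norms on $\mathcal T$.

**2.1. Lemma.** *Every $\tau\in\mathcal T$ has the form $\sum_{k=0}^3i^k\tau_k$ with $\tau_k\in\mathcal T_+$ and $\sum_k\|\tau_k\|\le2\|\tau\|$.*

*Proof.* The real and imaginary parts of $\tau$ are Hermitian traces of norm at most $\|\tau\|$. A Hermitian functional $\rho$ is uniquely a difference $\rho_+-\rho_-$ of positive functionals with $\|\rho\|=\|\rho_+\|+\|\rho_-\|$ (the Jordan decomposition [Pe, 3.2.5]). If $\rho$ is a trace, uniqueness makes $\rho_\pm$ invariant under inner automorphisms, hence tracial. ∎

We can now prove the main theorem, [PWY, Theorem 2.5].

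**2.2. Theorem.** *Let $(\mathcal A,\gamma)$ be a unital full $C^*$-dynamical system over the circle such that $\mathcal A^0$ has a tracial state. Then $r_{\max}$ and $r_{\min}$ are eigenvalues of $s$, each with a tracial state as an eigenvector.*

*Proof.* Let $u$ be either $s$ or $t$, and let $r=\lim_n\|u^n\|^{1/n}$ be its spectral radius. Since $u$ is invertible, $r>0$. It suffices to find $\tau\in K$ with $u\tau=r\tau$.

Suppose there is none. Then $(u-r)K$ is a weak\*-compact convex set of Hermitian functionals which misses $0$. By the Hahn–Banach theorem and homogeneity, there are a self-adjoint $a\in\mathcal A^0$ with $\|a\|\le1$ and a number $0<\delta<r$ such that
$$(u\tau)(a)\ \ge\ r\,\tau(a)+\delta\|\tau\|,\qquad\tau\in\mathcal T_+. \tag{2.1}$$
Since $\|\tau\|\ge\pm\tau(a)$, iteration gives, for both signs,
$$(u^n\tau)(a)\ \ge\ (r\pm\delta)^n\,\tau(a),\qquad\tau\in\mathcal T_+,\ n\ge0. \tag{2.2}$$

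Take the plus sign. As $\|u^n\|/(r+\delta)^n\to0$, we get $\tau(a)\le0$ for every $\tau\in\mathcal T_+$. In particular the left side of (2.1) is nonpositive, so $\delta\|\tau\|\le-r\,\tau(a)$.

Apply this to $u^n\tau$, and take the minus sign in (2.2):
$$\delta\|u^n\tau\|\ \le\ -r\,(u^n\tau)(a)\ \le\ r\,(r-\delta)^n\|\tau\|,\qquad\tau\in\mathcal T_+.$$
By Lemma 2.1, $\|u^n\|\le(2r/\delta)(r-\delta)^n$. Hence $r\le r-\delta$, a contradiction. ∎

**2.3. Corollary** ([PWY, Corollary 2.6]). *The inverse temperatures of KMS states form a closed subset of $J=[\log r_{\min},\log r_{\max}]$ which contains both endpoints.*

*Proof.* By Proposition 1.2, this set is the projection to $J$ of the compact set $\{(\beta,\tau)\in J\times K:s\tau=e^\beta\tau\}$. It contains the endpoints by Theorem 2.2. ∎

*Remark.* The spectral radius formula is the only spectral theory used. The fact that $r$ lies in the spectrum, which the resolvent proofs must establish first, comes out as a consequence.

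## 3. Entropy of the canonical ucp map

From now on $\mathcal A^0$ is exact, but need not have a trace. Fix $x_1,\dots,x_d\in\mathcal A^1$ with $\sum_jx_jx_j^*=I$, and put
$$\sigma(a)=\sum_jx_jax_j^*,\qquad a\in\mathcal A.$$
Call a word $\mu$ *admissible* if $x_\mu\ne0$, and let $\theta_n$ be the number of admissible words of length $n$. Every admissible word has an admissible extension to the right. So $\theta_n$ is nondecreasing, and the admissible words are the initial words of a one-sided subshift $\ell$. Its entropy is $h_{\rm top}(\ell)=\lim_n\frac1n\log\theta_n$.

We recall the definitions from [V] and [B]. Represent $\mathcal A$ faithfully and unitally on a Hilbert space $\mathcal H$. For a finite set $\Omega\subset\mathcal A$, the number $\mathrm{rcp}(\Omega,\delta)$ is the least rank of a finite-dimensional $C^*$-algebra $\mathcal D$ admitting completely positive contractions
$$P:\mathcal A\to\mathcal D,\qquad Q:\mathcal D\to\mathcal B(\mathcal H),\qquad\|QP(a)-a\|<\delta\quad(a\in\Omega).$$
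Here the rank is the dimension of a maximal abelian subalgebra. We write $\mathrm{rcp}_0$ for the same quantity with $\mathcal A^0$ in place of $\mathcal A$. It is finite by exactness. Set
$$\mathrm{ht}(\sigma,\Omega)=\sup_{\delta>0}\limsup_n\frac1n\log\mathrm{rcp}\Big(\bigcup_{l<n}\sigma^l(\Omega),\delta\Big),\qquad\mathrm{ht}(\sigma)=\sup_\Omega\mathrm{ht}(\sigma,\Omega).$$

Following [PWY], for a finite set $\omega\subset\mathcal A^0$ let $\omega^{(n)}$ consist of the elements
$$x_\mu^*\,(x_\xi^*x_{\xi'})\,b\,(x_\zeta^*x_{\zeta'})\,x_\nu,\qquad b\in\omega,$$
where $|\mu|=|\nu|$, $|\xi|=|\xi'|$, $|\zeta|=|\zeta'|$, and all the words are admissible and of length less than $n$. Put
$$\mathrm{ht}_2(\omega)=\sup_{\delta>0}\limsup_n\frac1n\log\mathrm{rcp}_0\big(\omega^{(n)},\delta/\theta_{n-1}^2\big),$$
$$F(\omega,n_0)=\{x_\kappa b:\ b\in\omega,\ |\kappa|\le n_0\}.$$

**3.1. Theorem** ([PWY, Theorem 7.4]). *For every finite $\omega\subset\mathcal A^0$ and every $n_0\ge0$,*
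$$\mathrm{ht}(\sigma,F(\omega,n_0))\le h_{\rm top}(\ell)+\mathrm{ht}_2(\omega).$$

*Proof.* Given $\delta>0$, fix $N>n_0$ with $n_0\|b\|/N<\delta$ for all $b\in\omega$. For $n\ge1$ let $W$ be the set of admissible words with $n\le|\mu|<n+N$. Put $\theta=\theta_{n+N-1}$, so that $|W|\le N\theta$. Define completely positive maps
$$\Phi:\mathcal A\to M_W(\mathcal A^0),\qquad\Phi(a)=\big(E(x_\mu^*ax_\nu)\big)_{\mu,\nu\in W},$$
$$\Psi:M_W(\mathcal B(\mathcal H))\to\mathcal B(\mathcal H),\qquad\Psi\big((c_{\mu\nu})\big)=\frac1N\sum_{\mu,\nu\in W}x_\mu c_{\mu\nu}x_\nu^*.$$
Both are contractions: $\Psi$ is unital, and $\Phi(I)$ is the direct sum of the projections $(x_\mu^*x_\nu)_{|\mu|=|\nu|=p}$.

Let $a=\sigma^l(x_\kappa b)$ with $l<n$, $b\in\omega$ and $k=|\kappa|\le n_0$. Since $a\in\mathcal A^k$, the $(\mu,\nu)$ entry of $\Phi(a)$ is $x_\mu^*ax_\nu$ if $|\mu|=|\nu|+k$, and zero otherwise. There are $N-k$ such pairs of lengths, and each contributes $a/N$ to $\Psi\Phi(a)$. Therefore
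$$\|\Psi\Phi(a)-a\|=\frac kN\|a\|<\delta. \tag{3.1}$$

When $|\mu|=|\nu|+k$, the inequality $|\nu|\ge n>l$ lets us split $\mu=\mu'\mu''$ and $\nu=\nu'\nu''$ with $|\mu'|=l+k$ and $|\nu'|=l$. Then $|\mu''|=|\nu''|$, and
$$x_\mu^*ax_\nu=\sum_{|\eta|=l}x_{\mu''}^*\,(x_{\mu'}^*x_{\eta\kappa})\,b\,(x_\eta^*x_{\nu'})\,x_{\nu''}.$$
So each entry of $\Phi(a)$ is a sum of at most $\theta$ elements of $\omega^{(n+N)}$.

Choose $P,Q,\mathcal D$ realizing $\mathrm{rcp}_0(\omega^{(n+N)},\delta/(N\theta^2))$. Applying $QP$ moves each entry of $\Phi(a)$ by at most $\delta/(N\theta)$. The matrix has size at most $N\theta$, so it moves by at most $\delta$. With (3.1), this gives
$$\|\Psi\circ(\mathrm{id}\otimes QP)\circ\Phi(a)-a\|<2\delta.$$
This map factors through $M_W(\mathcal D)$, and hence
$$\mathrm{rcp}\Big(\bigcup_{l<n}\sigma^l(F(\omega,n_0)),2\delta\Big)\le N\,\theta_{n+N-1}\;\mathrm{rcp}_0\Big(\omega^{(n+N)},\frac{\delta/N}{\theta_{n+N-1}^2}\Big).$$
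As $N$ does not depend on $n$, the theorem follows on taking logarithms and dividing by $n$. ∎

**3.2. Corollary** ([PWY, Corollary 7.6]). *Let $(\omega_\alpha)$ be an increasing net of finite subsets of $\mathcal A^0$ whose union spans a dense subspace. Then*
$$\mathrm{ht}(\sigma)\le h_{\rm top}(\ell)+\lim_\alpha\mathrm{ht}_2(\omega_\alpha).$$

*Proof.* For $k\ge0$, any $a\in\mathcal A^k$ equals $\sum_{|\kappa|=k}x_\kappa(x_\kappa^*a)$. So the sets $F(\omega_\alpha,n_0)$ and their adjoints together span a dense subspace of $\mathcal A$.

Given a finite $\Omega\subset\mathcal A$ and $\delta>0$, we can therefore choose $F=F(\omega_\alpha,n_0)$ and $c\ge1$ with the following property. Each element of $\Omega$ lies within $\delta$ of a linear combination of elements of $F\cup F^*$ whose coefficients have absolute sum at most $c$. The maps $\sigma^l$ and $QP$ are contractions preserving adjoints, so
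$$\mathrm{rcp}\Big(\bigcup_{l<n}\sigma^l(\Omega),3\delta\Big)\le\mathrm{rcp}\Big(\bigcup_{l<n}\sigma^l(F),\delta/c\Big).$$
Now apply Theorem 3.1. ∎

These estimates also show that $\mathrm{rcp}$ is always finite. Thus $\mathcal A$ is nuclearly embeddable, hence exact.

## 4. The variational principle

Put $p_\mu=x_\mu x_\mu^*$. As in [PWY, Theorem 8.6], assume
$$x_i^*x_j=0\quad(i\ne j),\qquad[x_j^*x_j,p_\mu]=0\quad\text{for all }j,\mu. \tag{4.1}$$
Then $p_{i\mu}p_{j\nu}=\delta_{ij}\,x_i(x_i^*x_i)p_\mu p_\nu x_i^*$. By induction, the $p_\mu$ of a given length are mutually orthogonal. They sum to $I$, so they are projections, and the $x_j$ are partial isometries.

Since $p_\mu=\sum_jp_{\mu j}$, these projections generate a copy $\mathcal C$ of $C(\ell)$, in which $p_\mu$ is the indicator of the cylinder $[\mu]$. The map $\sigma$ acts on $\mathcal C$ as the shift, and (4.1) gives
$$\sigma(ca)=\sigma(c)\sigma(a),\qquad\sigma(ac)=\sigma(a)\sigma(c),\qquad c\in\mathcal C,\ a\in\mathcal A. \tag{4.2}$$

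We use the Connes–Narnhofer–Thirring entropy in the following form [CNT], [NS, Chapter 3]. Let $\varphi$ be a state, and let $\iota_1,\dots,\iota_n$ be ucp maps from finite-dimensional algebras into $\mathcal A$. Then $H_\varphi(\iota_1,\dots,\iota_n)$ is the supremum of
$$-\sum_{\mu}\varphi_\mu(I)\log\varphi_\mu(I)+\sum_{k=1}^n\sum_jS\big(\varphi^{(k)}_j\circ\iota_k,\ \varphi\circ\iota_k\big) \tag{4.3}$$
over finite decompositions $\varphi=\sum_\mu\varphi_\mu$ into positive functionals indexed by $n$-tuples. Here $\varphi_j^{(k)}=\sum_{\mu_k=j}\varphi_\mu$. For functionals with densities $D$ and $D'$, the relative entropy $S$ is $\mathrm{Tr}\,D(\log D-\log D')$. If $\varphi$ is $\sigma$-invariant, then
$$h_\varphi(\sigma)=\sup_\iota\lim_n\tfrac1nH_\varphi(\iota,\sigma\iota,\dots,\sigma^{n-1}\iota).$$

We quote one general inequality, which [PWY] also quotes: *for a ucp map $\sigma$ of a unital exact $C^*$-algebra and an invariant state $\varphi$, one has $h_\varphi(\sigma)\le\mathrm{ht}(\sigma)$.* It originates in [V, Proposition 4.6]. For this generality see [KP, Propositions 2.3, 4.10 and 4.14], with zero potential.

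**4.1. Theorem** ([PWY, Theorem 8.6 and Corollary 8.7]). *Assume (4.1), and let $(\omega_\alpha)$ be as in Corollary 3.2. Every shift-invariant probability measure $m$ on $\ell$ extends to a $\sigma$-invariant state $\varphi$ of $\mathcal A$ with $\mathcal C$ in its centralizer. Every such extension satisfies*
$$h_m(\ell)\le h_\varphi(\sigma)\le\mathrm{ht}(\sigma)\le h_{\rm top}(\ell)+\lim_\alpha\mathrm{ht}_2(\omega_\alpha).$$
*If all the $\mathrm{ht}_2(\omega_\alpha)$ vanish and $m$ has maximal entropy, equality holds throughout.*

*Proof.* Let $L$ be the compact convex set of states which extend $m$ and have $\mathcal C$ in their centralizer. If $\psi$ is any state extending $m$, every weak\* limit point of the states
$$a\mapsto\sum_{|\mu|=n}\psi(p_\mu ap_\mu)$$
lies in $L$. So $L$ is nonempty. By (4.2), the continuous affine map $\varphi\mapsto\varphi\circ\sigma$ preserves $L$. The Markov–Kakutani theorem gives a fixed point.

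Let $\varphi$ be any fixed point. Define $\iota:\mathbb C^d\to\mathcal A$ by $\iota(e_j)=p_j$, and put $\iota_k=\sigma^{k-1}\iota$. In (4.3) take the positive functionals $\varphi_\mu=\varphi(p_\mu\,\cdot\,)$ with $|\mu|=n$. The density of $\varphi_j^{(k)}\circ\iota_k$ is $m([j])e_j$, and that of $\varphi\circ\iota_k$ is $\sum_im([i])e_i$. So the relative entropies vanish, and
$$H_\varphi(\iota_1,\dots,\iota_n)\ge-\sum_{|\mu|=n}m([\mu])\log m([\mu]).$$
Dividing by $n$ and passing to the limit gives $h_\varphi(\sigma)\ge h_m(\ell)$.

The second inequality was quoted above, and the third is Corollary 3.2. The last assertion follows because a measure of maximal entropy has $h_m(\ell)=h_{\rm top}(\ell)$. Every subshift has such a measure [DGS]. ∎

*Remark.* The existence of $\varphi$ and the first inequality use neither the grading nor exactness. In [PWY] it is also assumed that $\sum_jx_j^*x_j$ is invertible, and measures are taken on the two-sided subshift. Projecting such a measure to $\ell$ preserves its entropy, so that formulation is included.

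*Remark.* The commutation condition in (4.1) cannot be dropped from the lower bound $h_{\rm top}(\ell)\le\mathrm{ht}(\sigma)$, although [PWY, Theorem 7.7] is stated without it. Let $\mathcal A=M_2(\mathbb C)\otimes C(\mathbb T)$, with $\gamma$ rotating the second factor. Put $x_j=e_{jj}v\otimes z$ for $j=1,2$, where $v$ is a unitary matrix with no zero entry. Then $x_1^*x_2=0$ and $\sum_jx_jx_j^*=\sum_jx_j^*x_j=I$. Every word is admissible, so $h_{\rm top}(\ell)=\log2$. But $\sigma$ acts only on the factor $M_2(\mathbb C)$, so orbits of finite sets are precompact and $\mathrm{ht}(\sigma)=0$.

## References

[BG] Boca, F., Goldstein, P.: Topological entropy for the canonical endomorphism of Cuntz–Krieger algebras. Bull. London Math. Soc. **32**, 345–352 (2000).

[Bo] Bonsall, F.F.: Endomorphisms of partially ordered vector spaces. J. London Math. Soc. **30**, 133–144 (1955).

[B] Brown, N.P.: Topological entropy in exact $C^*$-algebras. Math. Ann. **314**, 347–367 (1999).

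[CNT] Connes, A., Narnhofer, H., Thirring, W.: Dynamical entropy of $C^*$-algebras and von Neumann algebras. Comm. Math. Phys. **112**, 691–719 (1987).

[DGS] Denker, M., Grillenberger, C., Sigmund, K.: *Ergodic theory on compact spaces*. LNM 527, Springer, 1976.

[G] Groh, U.: Spectral properties of $C_0$-semigroups of positive operators on $C^*$-algebras. Preprint 2026, arXiv:2601.05025.

[KP] Kerr, D., Pinzari, C.: Noncommutative pressure and the variational principle in Cuntz–Krieger-type $C^*$-algebras. J. Funct. Anal. **188**, 156–215 (2002); math/0010294.

[KR] Krein, M.G., Rutman, M.A.: Linear operators leaving invariant a cone in a Banach space. Uspehi Matem. Nauk **3**, 3–95 (1948).

[MWY] Matsumoto, K., Watatani, Y., Yoshida, M.: KMS states for gauge actions on $C^*$-algebras associated with subshifts. Math. Z. **228**, 489–509 (1998).

[NS] Neshveyev, S., Størmer, E.: *Dynamical entropy in operator algebras*. Springer, 2006.

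[OT] Oikhberg, T., Troitsky, V.G.: A theorem of Krein revisited. Rocky Mountain J. Math. **35**, 195–210 (2005); math/0209331.

[Pe] Pedersen, G.K.: *$C^*$-algebras and their automorphism groups*. Academic Press, 1979.

[PWY] Pinzari, C., Watatani, Y., Yonetani, K.: KMS states, entropy and the variational principle in full $C^*$-dynamical systems. Comm. Math. Phys. **213**, 331–379 (2000); math/9912151.

[Th] Thomsen, K.: On the $C^*$-algebra of a locally injective surjection and its KMS states. Comm. Math. Phys. **302**, 403–423 (2011); arXiv:0912.4130.

[V] Voiculescu, D.: Dynamical approximation entropies and topological entropy in operator algebras. Comm. Math. Phys. **170**, 249–281 (1995).

[We] Werner, D.: A proof of the Markov–Kakutani fixed point theorem via the Hahn–Banach theorem. Extracta Math. **8**, 37–38 (1993).

[Wi] Wielandt, H.: Unzerlegbare, nicht negative Matrizen. Math. Z. **52**, 642–648 (1950).
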